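\documentclass{amsart}
\usepackage{amsmath,amssymb,combelow,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\fg{{\mathfrak{g}}}
\def\fh{{\mathfrak{h}}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BZ{{\mathbb{Z}}}
\def\CA{{\mathcal{A}}}
\def\CC{{\mathcal{C}}}
\def\DD{{\mathcal{D}}}
\def\CF{{\mathcal{F}}}
\def\CG{{\mathcal{G}}}
\def\CH{{\mathcal{H}}}
\def\CN{{\mathcal{N}}}
\def\CO{{\mathcal{O}}}
\def\CP{{\mathcal{P}}}
\def\CR{{\mathcal{R}}}
\def\CS{{\mathcal{S}}}
\def\CT{{\mathcal{T}}}
\def\CV{{\mathcal{V}}}
\def\ph{\varphi}
\def\eps{\epsilon}
\def\UU{U_q(L\fg)}
\def\ba{{\mathbf{a}}}
\def\bb{{\mathbf{b}}}
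\def\br{{\mathbf{r}}}
\def\bs{\boldsymbol{\varsigma}}
\def\bpsi{{\boldsymbol{\psi}}}
\def\bom{{\boldsymbol{\omega}}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\bx{{\boldsymbol{x}}}
\def\bo{{\boldsymbol{0}}}
\def\nn{{\mathbb{N}^I}}
\def\zz{{\mathbb{Z}^I}}
\def\vac{|\varnothing\rangle}
\def\sh{\mathrm{sh}}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\vdeg}{vdeg}
\DeclareMathOperator{\ord}{\mathbf{ord}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ct}{CT}

\begin{document}

\title[Factorizing the Borel category $\CO$]{\Large{\textbf{Factorizing the Borel category $\CO$}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For any symmetrizable Kac-Moody Lie algebra, we describe the whole Borel category $\CO$ in terms of shifted quantum loop algebras and algebras of $q$-boson type. We obtain an exact, fully faithful functor from the shifted category $\CO$ to the Borel one, which is bijective on simple modules. Under a non-degeneracy condition that holds in all finite types, we deduce that the shifted category $\CO$ is monoidal. \end{abstract}

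\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Borel and shifted categories}

Let $\fg$ be a symmetrizable Kac-Moody Lie algebra with symmetrized Cartan matrix $(d_{ij})_{i,j \in I}$, and let $q \in \BC^*$ have infinite order. The quantum loop algebra $\UU$ gives rise to two categories whose simple objects carry the same labels, namely rational $\ell$-weights $\bpsi = (\psi_i(z))_{i \in I}$. Write $\br = \ord \bpsi \in \zz$ for the orders of the poles of the $\psi_i(z)$ at $z=0$.

\medskip

\begin{itemize}[leftmargin=*]

\item The category $\CO$ consists of modules over the Borel subalgebra $\CA^{\geq} \subset \UU$. It is due to Hernandez-Jimbo \cite{HJ} in finite type and to Negu\cb t \cite{NCat} in general. Its simple objects are denoted by $L(\bpsi)$.

\medskip

\item The category $\CO^{\sh}$ of Hernandez \cite{HShifted} is built from categories $\CO^{\sh}_{\br}$ of modules over the shifted quantum loop algebras $U^{\br}$ of Finkelberg-Tsymbaliuk \cite{FT}, the shift being the coweight $\sum_i r_i \omega_i^\vee$. Its simple objects are denoted by $L^{\sh}(\bpsi)$.

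\end{itemize}

\medskip

Negu\cb t \cite{NCat, NChar} factored the vector space $L(\bpsi)$ as $L^{\br} \otimes L^{\neq 0}(\bpsi)$, where the graded vector space $L^{\br}$ only depends on $\br$. The main theorem of Hernandez-Negu\cb t \cite[Theorem 1.1]{HN} identifies $L^{\neq 0}(\bpsi)$ with $L^{\sh}(\bpsi)$ as a graded vector space. Thus
\begin{equation}
\label{eqn:hn}
L(\bpsi) \cong L^{\br} \otimes L^{\sh}(\bpsi) \ \text{ as vector spaces}, \qquad \chi_q(L(\bpsi)) = \chi^{\br} \cdot \chi_q(L^{\sh}(\bpsi)),
\end{equation}
where $\chi^{\br}$ is the character of $L^{\br}$. This concerns simple modules only, and it does not recover the action of $\CA^{\geq}$ from that of $U^{\br}$. The obstacle, pointed out in \cite{HN}, is that the commutators $[e,f]$ of the two algebras are different. It disappears when $\br \in -\nn$. In that case, and for $\fg$ of finite type, $\CA^{\geq}$ embeds in $U^{\br}$ and $L^{\sh}(\bpsi)$ restricts to $L(\bpsi)$ (\cite[Proposition 3.4, Corollary 4.11]{HShifted}).

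\subsection{The functor}

We will show that $L^{\br}$ is a module over an algebra $\CN^{\br}$ of $q$-boson type, whose commutators make up exactly for the difference above. This lifts \eqref{eqn:hn} from vector spaces to modules, and from simple modules to all modules and morphisms.

\begin{theorem}
\label{thm:functor}

Let $\fg$ be any symmetrizable Kac-Moody Lie algebra and let $\br \in \zz$. The Drinfeld coproduct defines an action of $\CA^{\geq}$ on $L^{\br} \otimes V$ for every $V \in \CO^{\sh}_{\br}$, and
$$
\CF : \CO^{\sh}_{\br} \rightarrow \CO, \qquad \CF(V) = L^{\br} \otimes V
$$
is an exact and fully faithful functor. It induces a bijection between the submodules of $V$ and those of $\CF(V)$, and $\chi_q(\CF(V)) = \chi^{\br} \cdot \chi_q(V)$. If $\ord \bpsi = \br$, then
\begin{equation}
\label{eqn:simple}
L(\bpsi) \cong L^{\br} \otimes L^{\sh}(\bpsi) \quad \text{as } \CA^{\geq}\text{-modules}.
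\end{equation}

\end{theorem}

Our proof does not use \eqref{eqn:hn}. We recover \cite[Theorem 1.1]{HN} in Remark \ref{rem:hn}.

\subsection{The equivalence}

The functor $\CF$ misses some Borel modules, already for $\fg = \mathfrak{sl}_2$ (Example \ref{ex:miss}). To reach all of them, one must allow $\CN^{\br}$-modules other than $L^{\br}$. We will define an algebra
$$
\DD^{\br} = \CN^{\br} \otimes U^{\br}
$$
whose two factors commute up to powers of $q$, a category $\CO(\DD^{\br})$ of its modules (Definition \ref{def:od}), and a homomorphism $\Delta$ from $\CA^{\geq}$ to a completion of $\DD^{\br}$. Let $\CO_{\br} \subset \CO$ be the full subcategory of modules all of whose $\ell$-weights have order $\br$. The following is our main result.

\begin{theorem}
\label{thm:main}

Let $\fg$ be any symmetrizable Kac-Moody Lie algebra. Every $M \in \CO$ is uniquely a direct sum of submodules $M^{\br} \in \CO_{\br}$, and pull-back along $\Delta$ is an isomorphism of categories
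$$
\Delta^* : \CO(\DD^{\br}) \xrightarrow{\sim} \CO_{\br}, \qquad \forall \br \in \zz.
$$

\end{theorem}

In particular, every module in $\CO_{\br}$ carries a canonical action of $U^{\br}$. The resulting functor $\CO \rightarrow \CO^{\sh}$ induces the isomorphism of Grothendieck rings of \cite[Subsection 4.3]{HN}, see Corollary \ref{cor:restriction}.

\subsection{Tensor products}

The ring structure on $K_0(\CO^{\sh})$ comes from the fusion product of \cite{HShifted}, which is an operation on highest $\ell$-weight modules. Coproducts $U^{\br+\br'} \rightarrow U^{\br} \otimes U^{\br'}$ were constructed in type $A$ in \cite{FT} (see \cite{HLL} for a super version). To our knowledge they remain conjectural in other types, where no tensor product of arbitrary objects of $\CO^{\sh}$ was available (see \cite[Section 2]{HZ}). Shifted Yangians do have coproducts \cite{FKPRW}, studied further in \cite{KLLPW}. These are not coassociative in general, and associators for certain triple products are constructed in \cite{Z}. Theorem \ref{thm:main} allows us to import a tensor product from $\CO$, together with its associator.

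\begin{theorem}
\label{thm:monoidal}

Assume that
\begin{equation}
\label{eqn:det}
\det \left(t^{d_{ij}} - t^{-d_{ij}} \right)_{i,j \in I} \neq 0 \quad \text{in } \BZ[t^{\pm 1}].
\end{equation}
Then $\CO^{\sh}$ has a monoidal structure $\odot$, exact in each argument, such that
$$
\CO^{\sh}_{\br} \odot \CO^{\sh}_{\br'} \subseteq \CO^{\sh}_{\br+\br'} \qquad \text{and} \qquad \chi_q(V \odot V') = \chi_q(V) \cdot \chi_q(V').
$$
On $\UU$-modules it is the usual tensor product.

\end{theorem}

Condition \eqref{eqn:det} holds if $\det (d_{ij}) \neq 0$: divide the entries by $t-t^{-1}$ and set $t=1$. It also holds if $2|d_{ij}| < d_{ii}+d_{jj}$ for all $i \neq j$, since only the diagonal then contributes to the top power of $t$. This covers all finite types, and all affine types except $A_1^{(1)}$. We do not construct a coproduct at the level of algebras, nor do we compare $\odot$ with the type $A$ coproduct of \cite{FT}.

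\subsection{Shuffle algebras}

We view elements of the two halves of $\CA^{\geq}$ as rational functions, following \cite{E, FO, NCat}. The key fact (Proposition \ref{prop:finite}) is that the action of such a function on a weight space only depends on finitely many Taylor coefficients of its numerator, at finitely many points. We may therefore separate the variables near $0$ from those near points of $\BC^*$. The former produce the action of $\CN^{\br}$, the latter produce the action of $U^{\br}$, and the Drinfeld coproduct puts them back together.

\medskip

Several ingredients have precedents. The separation of $0$ from $\BC^*$ is the idea behind the vector space factorization of \cite{NCat, NChar}. The Drinfeld coproduct was used in \cite{FJMM} to tensor with Borel modules of polynomial highest $\ell$-weight, using the grading found in \cite{FH}, and in \cite[Lemma 10.1]{Z} to tensor with one-dimensional shifted modules. The rationality of currents on weight spaces goes back to \cite{BK, HLMS}, and currents are decomposed according to their poles in \cite{GTL}.

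\bigskip

\section{The Borel and shifted categories}
\label{sec:background}

This Section fixes our conventions and states the results that we take from the literature. We follow \cite[Sections 2 and 3]{HN} and \cite{NCat}.

\subsection{Basic notations}

We have $0 \in \BN$, and we fix a logarithm of $q$. The integers $d_{ij} = d_{ji}$ are non-positive for $i \neq j$ and positive even for $i=j$, and $q_i = q^{d_{ii}/2}$. Let $\bs^i$ be the standard basis of $\zz$. Choose a finite-dimensional space $\fh \supseteq \BC^I$ with a non-degenerate symmetric form such that $(\bs^i,\bs^j) = d_{ij}$. For $\bn,\br \in \zz$, put $|\bn| = \sum_i |n_i|$ and $\br \cdot \bn = \sum_i r_in_i$.

\medskip

To $\bn \in \nn$ we attach variables $z_{ia}$ with $i \in I$ and $1 \leq a \leq n_i$, and we call $i$ the color of $z_{ia}$. A function is color-symmetric if it is symmetric in the variables of each color. Let $\CP_{\bn} \subseteq \BC[z_{ia}]$ be the ring of color-symmetric polynomials. Let $\Pi$ be the product of the differences of all unordered pairs of variables (its sign will not matter). Set
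$$
\zeta_{ij}(x) = \frac {x-q^{-d_{ij}}}{x-1}, \qquad g_{ij}(x) = \frac {\zeta_{ij}(x)}{\zeta_{ji}(x^{-1})} = \frac {xq^{d_{ij}}-1}{x-q^{d_{ij}}}, \qquad G_j(y) = \prod_{i,a} g_{ji} \left(\frac y{z_{ia}} \right),
$$
and note that $g_{ij}(x)g_{ji}(x^{-1}) = 1$. If $\theta = (\theta_i(z))_{i \in I}$ are series with commuting coefficients, we define $\theta_{[m]}$ by
$$
\prod_{i,a} \theta_i(z_{ia}) = \sum_m m \, \theta_{[m]},
$$
where $m$ runs over the monomial basis of the color-symmetric Laurent polynomials.

\subsection{The shuffle algebra}

Let $\CV_{\bn}$ be the space of color-symmetric rational functions $X$ such that $\Pi X$ is a Laurent polynomial. A \emph{splitting of type} $\bm$ divides the variables into a set $z'$, with $m_i$ variables of each color $i$, and its complement $z''$. Put
$$
\zeta^+(z',z'') = \prod_{z_{ia} \in z', \, z_{jb} \in z''} \zeta_{ji} \left(\frac {z_{jb}}{z_{ia}} \right), \qquad \zeta^-(z',z'') = \prod_{z_{ia} \in z', \, z_{jb} \in z''} \zeta_{ij} \left(\frac {z_{ia}}{z_{jb}} \right).
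$$
The space $\bigoplus_{\bn} \CV_{\bn}$ has two mutually opposite associative products, one for each sign:
\begin{equation}
\label{eqn:product}
X'' * X' = \sum_{\text{splittings of type } \bm} X'(z')X''(z'') \zeta^\pm(z',z''), \qquad X' \in \CV_{\bm}, \ X'' \in \CV_{\bn-\bm}.
\end{equation}
The shuffle algebra $\CS^\pm = \bigoplus_{\bn} \CS_{\pm \bn}$ is the subalgebra generated by the $z_{i1}^d \in \CV_{\bs^i}$, for $i \in I$ and $d \in \BZ$. These generators are called $e_{i,d}$ in $\CS^+$ and $f_{i,d}$ in $\CS^-$. The letters $E$ and $F$ always denote elements of $\CS^+$ and $\CS^-$. An element of $\CS_{\pm \bn}$ has horizontal degree $\hdeg = \pm \bn$, and its homogeneous degree is denoted by $\vdeg$.

\medskip

For a color-symmetric Laurent polynomial $P = \sum P'(z')P''(z'')$, we have
\begin{equation}
\label{eqn:linear}
P \cdot (X'' * X') = \sum (P''X'') * (P'X').
\end{equation}
Hence $\CS_{\pm \bn}$ is stable under multiplication by $P$. Moreover, for $h \in \BC[z^{\pm 1}]$, the map
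$$
X \mapsto X^h := X \prod_{i,a} h(z_{ia})
$$
is an algebra endomorphism of $\CS^\pm$.

\medskip

Given $X \in \CS_{\pm \bn}$ and a splitting of type $\bm$, we expand in the range $|z'| \ll |z''|$:
\begin{equation}
\label{eqn:expansion}
\frac {X}{\zeta^\pm(z',z'')} = \sum X'(z')X''(z'').
\end{equation}
Here $X',X'' \in \CS^\pm$, each $X'$ is homogeneous, and only finitely many terms have $\vdeg X'$ below any given bound. We choose the $X''$ that accompany a given value of $\vdeg X'$ to be linearly independent. From now on, a sum involving $X'$ and $X''$ runs over all $\bo \leq \bm \leq \bn$ and all the terms of \eqref{eqn:expansion}.

\subsection{The shifted quantum loop algebra}

Write $e_i(x) = \sum_{d \in \BZ} e_{i,d}x^{-d}$ and $f_i(x) = \sum_{d \in \BZ} f_{i,d}x^{-d}$, as well as $\ph_i^\pm(x) = \sum_{d \geq 0} \ph^\pm_{i,d}x^{\mp d}$ and $\delta(x) = \sum_{d \in \BZ} x^d$. Let $\CC^+$ be the commutative algebra generated by the $\ph^+_{i,d}$ and by $\{\kappa_{\ba}\}_{\ba \in \fh}$, where $\kappa_0 = 1$, $\kappa_{\ba}\kappa_{\bb} = \kappa_{\ba+\bb}$ and $\ph^+_{i,0} = \kappa_{\bs^i}$. Let $\CC^- = \BC[\ph^-_{i,d}, (\ph^-_{i,0})^{-1}]$.

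\begin{definition}

The algebra $U^{\br}$ is generated by the algebras $\CS^+$, $\CC^+ \otimes \CC^-$ and $\CS^-$, subject to the following relations for all $X \in \CS_{\pm \bn}$:
\begin{equation}
\label{eqn:cartan}
\kappa_{\ba} X = q^{\pm (\ba,\bn)} X \kappa_{\ba}, \qquad \ph_j^{\pm'}(y) X = \left(G_j(y)^{\pm 1} X \right) \ph_j^{\pm'}(y),
\end{equation}
\begin{equation}
\label{eqn:ef}
[e_i(x),f_j(y)] = \frac {\delta_{ij} \delta(x/y)}{q_i-q_i^{-1}} \Big(\ph_i^+(x) - x^{-r_i} \ph_i^-(x) \Big).
\end{equation}
In \eqref{eqn:cartan}, we expand near $y = \infty$ for $\ph^+_j$ and near $y=0$ for $\ph^-_j$. The quantum loop algebra is $\UU = U^{\bo}/(\ph^+_{i,0}\ph^-_{i,0}-1)_{i \in I}$.

\end{definition}

We will use the following form of the Drinfeld double construction, see \cite{NArb} and \cite[Subsections 2.6, 3.1, 3.3]{HN}.

\medskip

\begin{enumerate}[leftmargin=*, label=(H\arabic*)]

\item Multiplication $\CS^+ \otimes \CC^+ \otimes \CC^- \otimes \CS^- \rightarrow U^{\br}$ is bijective.

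\medskip

\item The algebras $\CS^{\geq} = \CS^+\CC^+$ and $\CS^{\leq} = \CC^-\CS^-$ are topological Hopf algebras, in which $\kappa_{\ba}$ and $\ph_i^\pm(z)$ are group-like and
\begin{equation}
\label{eqn:coproduct}
\Delta(E) = \sum \sum_m \ph^+_{[m]} E' \otimes mE'', \qquad \Delta(F) = \sum \sum_m mF' \otimes F'' \ph^-_{[m]}.
\end{equation}

\item There is a Hopf pairing $\CS^{\geq} \otimes \CS^{\leq} \rightarrow \BC$, non-zero only on elements of opposite horizontal and vertical degrees, where $\vdeg \ph^\pm_{i,d} = \pm d$. It satisfies $\langle e_{i,d},f_{i,-d} \rangle = (q_i^{-1}-q_i)^{-1}$, and $\langle E,Fc \rangle = \langle E,F \rangle \langle 1,c \rangle$ for $c \in \CC^-$. For $a \in \CS^{\geq}$ and $b \in \CS^{\leq}$, the following hold in $U^{\bo}$, in Sweedler notation:
\begin{equation}
\label{eqn:double}
a_1b_1 \langle a_2,b_2 \rangle = \langle a_1,b_1 \rangle b_2a_2, \qquad ab = \langle a_1,b_1 \rangle b_2a_2 \langle a_3,S(b_3) \rangle.
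\end{equation}

\end{enumerate}

\subsection{Slope subalgebras and category $\CO$}

Rescale a non-empty set of variables by $t$, and let $t \rightarrow 0$. The elements of $\CS^+$ that have a finite limit for every such set form a subalgebra $\CT^+$. The elements of $\CS^-$ that tend to $0$ for every such set form a subalgebra $\CT^-$. These are the algebras $\CS^+_{\geq \bo}$ and $\CS^-_{<\bo}$ of \cite{HN, NCat}, and we write $\CT_{\pm \bn}$ for their graded pieces. The Borel subalgebra is
$$
\CA^{\geq} = \CT^+ \otimes \CC^+ \otimes \CT^- \subset \UU.
$$
In finite type, it corresponds to the Drinfeld-Jimbo Borel subalgebra \cite{NCat}.

\begin{lemma}
\label{lem:slope}

Let $\bn \neq \bo$.

\begin{enumerate}[leftmargin=*, label=\emph{(\alph*)}]

\item $\CT_{\pm \bn}$ is a finitely generated graded $\CP_{\bn}$-submodule of $\Pi^{-1}\BC[z_{ia}]$. We have $\vdeg \geq 0$ on $\CT_{\bn}$ and $\vdeg > 0$ on $\CT_{-\bn}$.

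\item If $X \in \CT_{\pm \bn}$, then all the $X'$ in \eqref{eqn:expansion} lie in $\CT^\pm$.

\item If $X \in \CS_{\pm \bn}$ and $h \in z^s\BC[z]$, with $s$ large enough in terms of $X$, then $X^h$ is a linear combination of products of elements of the spaces $\CT_{\pm \bs^i}$.

\end{enumerate}

\end{lemma}

\begin{proof} Rescaling $k$ variables by $t$ makes $\Pi$ vanish to order exactly $\binom k2$ at $t=0$. So $X$ lies in $\CT^+$ (resp.\ $\CT^-$) if and only if each monomial of $\Pi X$ has degree at least (resp.\ greater than) $\binom k2$ in each set of $k \geq 1$ variables. The cases $k=1$ and $k = |\bn|$ give (a), since $\BC[z_{ia}]$ is finite over the noetherian ring $\CP_{\bn}$. The function $\Pi(z')\Pi(z'')X/\zeta^\pm(z',z'')$ is $\Pi X$ times a power series in $z'$. Its monomials thus obey the same inequalities for subsets of $z'$, which gives (b). For (c), write $X$ in terms of the generators, and note that $\CT_{\bs^i} = \BC[z]$ and $\CT_{-\bs^i} = z\BC[z]$. \end{proof}

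A module $M$ will be called \emph{admissible} if it is the direct sum of its weight spaces
$$
M_{\bom} = \left\{v \in M \ \Big| \ \kappa_{\ba}v = q^{(\bom,\ba)}v, \ \forall \ba \in \fh \right\}, \qquad \bom \in \fh,
$$
these are finite-dimensional, and the weights lie in a finite union of sets $\bom - \nn$.

\begin{definition}

$\CO$ and $\CO^{\sh}_{\br}$ are the categories of admissible modules over $\CA^{\geq}$ and $U^{\br}$, respectively. The objects of $\CO^{\sh}$ are the admissible direct sums $\bigoplus_{\br} V^{\br}$ with $V^{\br} \in \CO^{\sh}_{\br}$, and its morphisms are families of morphisms of the summands.

\end{definition}

As in \cite{HZ}, we do not require $\ph^-_{i,0}$ to be diagonalizable. An $\ell$-weight $\bpsi$ consists of series $\psi_i(z) \in \BC[[z^{-1}]]$ together with a weight $\bom$ such that $\psi_i(\infty) = q^{(\bom,\bs^i)}$. It is rational if all the $\psi_i$ are. We multiply $\ell$-weights by multiplying the series and adding the weights. Two examples, of weights $\bs^i$ and $\bn \in \zz$ respectively, are
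$$
A_{i,x} = \big(g_{ji}(z/x)\big)_{j \in I} \quad (x \in \BC^*) \qquad \text{and} \qquad q^{\bn} = \big(q^{(\bn,\bs^j)}\big)_{j \in I}.
$$
The $q$-character (\cite{FR}) of an admissible module is $\chi_q(M) = \sum_{\bpsi} \dim (M_{\bpsi}) [\bpsi]$, where $M_{\bpsi}$ is the generalized eigenspace of $\CC^+$ that corresponds to $\bpsi$.

\medskip

The simple objects of $\CO$ are the simple modules $L(\bpsi)$ of rational highest $\ell$-weight $\bpsi$ (\cite{HJ, NCat}). Those of $\CO^{\sh}_{\br}$ are the simple modules $L^{\sh}(\bpsi)$ whose highest $\ell$-weight is rational of order $\br$ (\cite{HShifted}, \cite[Subsection 3.2]{HN}). We denote highest weight vectors by $\vac$.

\bigskip

\section{From shifted modules to Borel modules}
\label{sec:coproduct}

We now construct the algebra $\DD^{\br}$, the homomorphism $\Delta$ and the functor $\CF$.

\subsection{The Heisenberg double}

Let $\CH^{\br}$ be the algebra generated by $\CS^+$, $\CC^+$ and $\CS^-$, subject to the relations \eqref{eqn:cartan} for $\kappa_{\ba}$ and $\ph_j^+$, and to
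\begin{equation}
\label{eqn:boson}
[e_i(x),f_j(y)] = \frac {\delta_{ij} \delta(x/y)}{q_i-q_i^{-1}} \, x^{-r_i} \ph_i^+(x).
\end{equation}
It has a $\BZ$-grading, which we simply call the \emph{degree}, with
$$
\deg e_{i,d} = d-r_i, \qquad \deg f_{i,d} = \deg \ph^+_{i,d} = d, \qquad \deg \kappa_{\ba} = 0.
$$
Let us abbreviate $\langle E, - \rangle_{\br} = \langle E \prod_{i,a} z_{ia}^{-r_i}, - \rangle$.

\begin{proposition}
\label{prop:heisenberg}

Multiplication $\CS^+ \otimes \CC^+ \otimes \CS^- \rightarrow \CH^{\br}$ is bijective, and
\begin{equation}
\label{eqn:fe}
FE = \sum \sum_m \langle mE'',F'' \rangle_{\br} \, \ph^+_{[m]} E'F'
\end{equation}
in $\CH^{\br}$, the sum being finite. The subspace $\CA^{\br} = \CT^+ \otimes \CC^+ \otimes \CT^-$ is a subalgebra of $\CH^{\br}$, and the obvious linear map $\CA^{\geq} \rightarrow \CA^{\bo}$ is an algebra isomorphism.

\end{proposition}

\begin{proof} The substitution $e_i(x) \mapsto x^{-r_i}e_i(x)$ gives an isomorphism $\CH^{\br} \cong \CH^{\bo}$, so we may take $\br = \bo$ for the first sentence. The ordered products in (H1) without negative powers of the $\ph^-_{i,0}$ span a subalgebra of $U^{\bo}$. By \eqref{eqn:cartan}, those that contain some $\ph^-_{i,d}$ span a two-sided ideal in it. The quotient is $\CS^+ \otimes \CC^+ \otimes \CS^-$ and satisfies the relations of $\CH^{\bo}$. Since ordered products span $\CH^{\bo}$, this quotient is $\CH^{\bo}$.

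Take $a=E$ and $b=F$ in the first relation of \eqref{eqn:double}. Its left side is the right side of \eqref{eqn:fe}. This sum is finite, because the vertical degrees of $m$, $E''$, $F''$ are bounded above and must add up to $0$. The right side of the relation is $FE$ plus terms with $\hdeg F' \neq \bo$. The latter contain some $\ph^-_{i,d}$, so \eqref{eqn:fe} follows.

By Lemma \ref{lem:slope}, relations \eqref{eqn:cartan} and \eqref{eqn:fe} show that $\CA^{\br}$ is a subalgebra. Finally, if $E \in \CT^+$ and $F \in \CT^-$, then the terms discarded above already vanish in $U^{\bo}$, since they pair an element with $\vdeg \geq 0$ against an element with $\vdeg > 0$. Thus $\CA^{\geq}$ and $\CA^{\bo}$ have the same multiplication rules. \end{proof}

The right side of \eqref{eqn:fe} is $EF$ plus terms with fewer variables. By induction on the number of variables, multiplication $\CT^- \otimes \CC^+ \otimes \CT^+ \rightarrow \CA^{\br}$ is also bijective.

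\subsection{The coproduct}

Let $\CH^{\br} \widehat{\otimes} U^{\br}$ be the algebra of series $\sum_{d \geq d_0} x_d$, where $x_d \in \CH^{\br} \otimes U^{\br}$ has degree $d$ in the first factor.

\begin{proposition}
\label{prop:coproduct}

The formulas of \emph{(H2)} define an algebra homomorphism
$$
\Delta : \CH^{\bo} \rightarrow \CH^{\br} \widehat{\otimes} U^{\br}.
$$

\end{proposition}

\begin{proof} By (H2), $\Delta$ is a homomorphism on $\CS^{\geq}$ and on $\CS^-$. On generators,
$$
\Delta(e_i(x)) = e_i(x) \otimes 1 + \ph_i^+(x) \otimes e_i(x), \qquad \Delta(f_j(y)) = 1 \otimes f_j(y) + f_j(y) \otimes \ph_j^-(y).
$$
Each summand of $\Delta(f_j(y))$ satisfies \eqref{eqn:cartan} with respect to $\Delta(\CC^+)$, so only \eqref{eqn:boson} is left to check. The series $\ph_i^+(x) \otimes e_i(x)$ and $f_j(y) \otimes \ph_j^-(y)$ commute: exchanging them produces the factors $g_{ij}(x/y)$ and $g_{ji}(y/x)$, which are both expanded in powers of $y/x$ and have product $1$. Hence $[\Delta(e_i(x)),\Delta(f_j(y))]$ equals
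$$
\frac {\delta_{ij} \delta(x/y)}{q_i-q_i^{-1}} \Big[ x^{-r_i} \ph_i^+(x) \otimes \ph_i^-(x) + \ph_i^+(x) \otimes \big(\ph_i^+(x) - x^{-r_i}\ph_i^-(x) \big) \Big],
$$
and the square bracket is $\Delta(\ph_i^+(x))$. \end{proof}

\subsection{The algebra $\DD^{\br}$}

The algebra $\CA^{\br} \otimes U^{\br}$ has two copies of $\kappa_{\ba}$, while a Borel module only sees their product. We therefore pass to a subalgebra. Consider the following elements of $\CA^{\br}$, for $E \in \CT^+$ and $F \in \CT_{-\bn}$:
$$
\overline{E} = E, \qquad \overline{F} = F\kappa_{-\bn}, \qquad \nu_i(z) = 1 + \sum_{d \geq 1} \nu_{i,d}z^{-d} = \kappa_{-\bs^i}\ph_i^+(z).
$$
Write $\BC[\nu]$ for the polynomial ring in the $\nu_{i,d}$. By \eqref{eqn:cartan} and \eqref{eqn:fe},
$$
\CN^{\br} = \overline{\CT^+} \otimes \BC[\nu] \otimes \overline{\CT^-}, \qquad \CN^{\geq} = \overline{\CT^+} \otimes \BC[\nu], \qquad \CN^{\leq} = \BC[\nu] \otimes \overline{\CT^-}
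$$
are subalgebras of $\CA^{\br}$.

The relations of $U^{\br}$ are homogeneous for the $\fh$-grading $c$ given by $c(e_{i,d}) = c(\ph^\pm_{i,d}) = \bs^i$, $c(\kappa_{\ba}) = \ba$ and $c(f_{i,d}) = 0$. So we have an algebra embedding
$$
\iota : U^{\br} \rightarrow \CA^{\br} \otimes U^{\br}, \qquad \iota(u) = \kappa_{c(u)} \otimes u,
$$
and we put $\xi_i^\pm(z) = \iota(\ph_i^\pm(z))$. Let $\DD^{\br}$ be the subalgebra generated by $\CN^{\br} = \CN^{\br} \otimes 1$ and $\iota(U^{\br})$. It is $\CN^{\br} \otimes U^{\br}$ as a vector space, with
\begin{equation}
\label{eqn:cross}
\iota(u) x = q^{(c(u),\hdeg x)} x \, \iota(u), \qquad x \in \CN^{\br}, \ u \in U^{\br}.
\end{equation}

Let $\DD^{\br}_{(n)}$ be the span of the products $\overline{E} P \overline{F} \iota(u)$ with $P \in \BC[\nu]$ and $|\hdeg E|$, $|\hdeg F|$, $|\hdeg u| \leq n$. We have $\DD^{\br}_{(n)} \DD^{\br}_{(n')} \subseteq \DD^{\br}_{(n+n')}$. Hence the series in $\CH^{\br} \widehat{\otimes} U^{\br}$ whose terms all lie in a single $\DD^{\br}_{(n)}$ form an algebra $\widehat{\DD}^{\br}$. In the new notation,
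\begin{equation}
\label{eqn:delta}
\begin{gathered}
\Delta(E) = \sum \Big( \sum_m \nu_{[m]} \iota(mE'') \Big) \overline{E'}, \qquad \Delta(F) = \sum \iota(F'') \Big( \sum_m \overline{mF'} \, \xi^-_{[m]} \Big), \\
\Delta(\ph_i^+(z)) = \nu_i(z) \xi_i^+(z), \qquad \Delta(\kappa_{\ba}) = \iota(\kappa_{\ba})
\end{gathered}
\end{equation}
for $E \in \CT^+$ and $F \in \CT^-$. By Lemma \ref{lem:slope} and Propositions \ref{prop:heisenberg} and \ref{prop:coproduct}, these formulas give a homomorphism $\Delta : \CA^{\geq} \rightarrow \widehat{\DD}^{\br}$.

\begin{definition}
\label{def:od}

$\CO(\DD^{\br})$ is the category of $\DD^{\br}$-modules $M$ that are admissible with respect to the $\iota(\kappa_{\ba})$ and satisfy the following condition for all $\bom$ and $\bn$:
\begin{equation}
\label{eqn:nilpotent}
\text{all elements of } \overline{\CT_{\pm \bn}} \text{ and } \BC[\nu] \text{ of large enough degree annihilate } M_{\bom}.
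\end{equation}

\end{definition}

The degree is bounded below on $\overline{\CT_{\pm \bn}}$ and $\BC[\nu]$. So \eqref{eqn:nilpotent} implies that all elements of $\DD^{\br}_{(n)}$ of large enough degree annihilate $M_{\bom}$. Thus $\widehat{\DD}^{\br}$ acts on $M$, and we obtain a functor $\Delta^* : \CO(\DD^{\br}) \rightarrow \CO$.

\subsection{The module $L^{\br}$}
\label{sub:lr}

Let $W^{\br} \cong \CT^-$ be the $\CA^{\br}$-module generated by $\vac$, with the relations $\CT_{\bn}\vac = 0$ for $\bn \neq \bo$ and $\ph_i^+(z)\vac = \kappa_{\ba}\vac = \vac$. As an $\CN^{\br}$-module, it is induced from the trivial module of $\CN^{\geq}$. Its simple quotient $L^{\br}$ has weight spaces
\begin{equation}
\label{eqn:lr}
L^{\br}_{-\bn} = \CT_{-\bn} \Big/ \Big\{ F \ \Big| \ EF\vac = 0, \ \forall E \in \CT_{\bn} \Big\}.
\end{equation}
The second relation of \eqref{eqn:double} gives $EF\vac = \langle E,S(F) \rangle_{\br}\vac$ for such $E$ and $F$. So $L^{\br}$ is the vector space with the same name in \cite{NChar} and \cite[Subsection 2.9]{HN}, and
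$$
\chi^{\br} = \sum_{\bn \in \nn} \dim(L^{\br}_{-\bn}) [q^{-\bn}].
$$

\begin{lemma}
\label{lem:lr}

$L^{\br}$ is graded by degree and has finite-dimensional weight spaces. It is a simple $\CN^{\br}$-module, whose only endomorphisms are the scalars.

\end{lemma}

\begin{proof} The module $W^{\br}$ is graded by degree, and so is the kernel in \eqref{eqn:lr}. If $EF\vac \neq 0$ there, with $E$ and $F$ homogeneous, then $\vdeg F = \br \cdot \bn - \vdeg E \leq \br \cdot \bn$. By Lemma \ref{lem:slope}(a), $L^{\br}_{-\bn}$ is finite-dimensional.

Let $v \in L^{\br}$ be non-zero, and pick a non-zero component $v_{-\bn}$ with $|\bn|$ maximal. By \eqref{eqn:lr}, some $E \in \CT_{\bn}$ sends $v_{-\bn}$ to $\vac$. It kills the other components for weight reasons. Since $\vac$ generates $L^{\br}$ over $\CN^{\br}$, the module is simple. The same argument shows that $\BC\vac$ is the joint kernel of the $\CT_{\bn}$ with $\bn \neq \bo$, so endomorphisms are scalars. \end{proof}

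For $V \in \CO^{\sh}_{\br}$, restrict the $\CA^{\br} \otimes U^{\br}$-module $L^{\br} \otimes V$ to $\DD^{\br}$. It lies in $\CO(\DD^{\br})$ by the first sentence of Lemma \ref{lem:lr}, and we define
$$
\CF(V) = \Delta^*(L^{\br} \otimes V).
$$

\begin{example}

If $\br \in -\nn$, then $L^{\br} = \BC$ and $\CF$ is the restriction functor considered in \cite{HShifted}. If $\fg = \mathfrak{sl}_2$ and $\br = 1$, then $L^{\br}$ is the $q$-oscillator module with basis $\{f_1^n\vac\}_{n \geq 0}$ and $[e_0,f_1] = \kappa/(q-q^{-1})$, where $\kappa = \ph_0^+$. The Borel action on $L^{\br} \otimes V$ is
$$
e_d \mapsto \kappa \otimes e_d + \delta_{d0} \, e_0 \otimes 1, \qquad f_d \mapsto 1 \otimes f_d + \delta_{d1} \, f_1 \otimes \ph^-_0, \qquad \ph^+(z) \mapsto \kappa \otimes \ph^+(z).
$$
The oscillator cancels the term $\ph_0^-$ in the relation $[e_0,f_1] = (\ph_1^+ - \ph_0^-)/(q-q^{-1})$ of $U^{\br}$.

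\end{example}

\bigskip

\section{From Borel modules to shifted modules}
\label{sec:equivalence}

In this Section we invert the functor $\Delta^*$, and prove Theorems \ref{thm:main} and \ref{thm:functor}.

\subsection{Cutoffs}

We use polynomials $\eps \in \BC[z]$ that approximate the characteristic function of the origin. A statement holds \emph{for sharp} $\eps$ if there exist $s \geq 1$ and $Q \in \BC[z]$ with $Q(0) \neq 0$, such that it holds whenever
$$
\eps \equiv 1 \text{ mod } z^s \qquad \text{and} \qquad \eps \equiv 0 \text{ mod } Q.
$$
Such $\eps$ exist by the Chinese remainder theorem. If finitely many statements hold for sharp $\eps$, then so does their conjunction. The following is the usual rationality argument (\cite{BK, HLMS, HShifted}).

\begin{lemma}
\label{lem:rational}

Let $V \in \CO^{\sh}_{\br}$, and fix $\bom$ and $\bn \neq \bo$. For sharp $\eps$, the equalities
$$
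X^{\eps} = 0 \qquad \text{and} \qquad X^{1-\eps} = X
$$
hold on $V_{\bom}$, simultaneously for all $X \in \CS_{\pm \bn}$. Moreover, $\ph_i^+(z)$ and $z^{-r_i}\ph_i^-(z)$ act on $V_{\bom}$ as the expansions at $\infty$ and $0$ of a single rational function.

\end{lemma}

\begin{proof} By \eqref{eqn:cartan}, the commutators with $(\ph^+_{i,0})^{-1}\ph^+_{i,1}$ and $(\ph^-_{i,0})^{-1}\ph^-_{i,1}$ act on $\CS_{\pm \bs^i} = \BC[z,z^{-1}]$ as non-zero multiples of $z$ and $z^{-1}$. So the annihilator of a weight space in $\CS_{\pm \bs^i}$ is an ideal, and it has finite codimension. Choose $Q \in \BC[z]$ with $Q(0) \neq 0$ in all these ideals, for all $i$ and all weights $\bom+\bm$ with $\bm \in \zz$, $|\bm| \leq |\bn|$. If $Q$ divides $\eps$, the two equalities hold for products of generators, and hence for all $X$. By \eqref{eqn:ef}, we have $Q(z)(\ph_i^+(z) - z^{-r_i}\ph_i^-(z)) = 0$ on $V_{\bom}$, which gives the last assertion. \end{proof}

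For non-zero $R \in \BC[z]$, let $\langle R \rangle$ be the ideal of $\BC[z_{ia}]$ generated by all the $R(z_{ia})$. For $X,Y \in \CT_{\pm \bn}$, write $X \equiv_R Y$ if $\Pi(X-Y) \in \langle R \rangle$.

\begin{lemma}
\label{lem:approx}

Let $X \in \CT_{\pm \bn}$ and $R \neq 0$. For all large enough $K$, and for sharp $\eps$ (depending on $K$), we have
\begin{equation}
\label{eqn:approx}
X \equiv_R \sum_{\vdeg X' \leq K} (X'')^{1-\eps} * (X')^{\eps}.
\end{equation}
Fix $j$ and $d$, let $x_{j,d}$ stand for $e_{j,d}$ or $f_{j,d}$ according to the sign, and write $G_j(y)^{\pm 1} = \sum_{k \geq 0} G^\pm_{j,k}y^{-k}$. Then in the same sense,
\begin{equation}
\label{eqn:exchange}
x_{j,d}^{1-\eps} * X^{\eps} \equiv_R \sum_{k=0}^K (G^\pm_{j,k}X)^{\eps} * x_{j,d-k}^{1-\eps}.
\end{equation}

\end{lemma}

\begin{proof} All terms lie in $\CT^\pm$ for sharp $\eps$, by Lemma \ref{lem:slope}. The ideal $\langle R \rangle$ has finitely many zeros. So there is an $N$ such that $\langle R \rangle$ contains every polynomial that vanishes to order $N$ at each of them. Fix $K \geq N$ and one such zero $\bx$.

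By \eqref{eqn:product}, $\Pi$ times the right side of \eqref{eqn:approx} is the sum over all splittings of
\begin{equation}
\label{eqn:term}
\prod_{z \in z'} \eps(z) \prod_{z \in z''} (1-\eps(z)) \cdot \Lambda_{z',z''},
\end{equation}
where
$$
\Lambda_{z',z''} = \Pi \, \zeta^\pm(z',z'') \sum_{\vdeg X' \leq K} X'(z')X''(z'').
$$
The latter does not depend on $\eps$. It is a polynomial in $z'$ and a Laurent polynomial in $z''$. Hence \eqref{eqn:term} is a polynomial for sharp $\eps$. Suppose that $z'$ contains a variable which is non-zero at $\bx$, or that $z''$ contains a variable which is zero at $\bx$. Then the corresponding factor makes \eqref{eqn:term} vanish to order $N$ at $\bx$, for sharp $\eps$.

One splitting remains, in which $z'$ consists of the variables that vanish at $\bx$. For it, the two products in \eqref{eqn:term} equal $1$ to order $N$ at $\bx$. By \eqref{eqn:expansion}, all monomials of $\Pi X - \Lambda_{z',z''}$ have degree $>K$ in $z'$, so this difference also vanishes to order $N$ at $\bx$. This proves \eqref{eqn:approx}.

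Likewise, $\Pi$ times the difference of the two sides of \eqref{eqn:exchange} is a sum of terms \eqref{eqn:term}, where $z''$ is now a single variable $y$ of color $j$ and
$$
\Lambda_{z',y} = \Pi \, y^d X(z') \Big( \zeta^\pm(z',y) - \zeta^\pm(y,z') \sum_{k=0}^K G^\pm_{j,k}y^{-k} \Big).
$$
Since $\zeta^\pm(z',y) = \zeta^\pm(y,z')G_j(y)^{\pm 1}$ and $\vdeg X \geq 0$, all monomials of $\Lambda_{z',y}$ have degree $>K$ in $z'$. The same argument applies. \end{proof}

\subsection{A finiteness property}

The proof of Lemma \ref{lem:rational} does not carry over to Borel modules, because $\CT^\pm$ need not be generated by functions of one variable. We will see that this can only fail at the origin.

\begin{proposition}
\label{prop:finite}

Let $M \in \CO$, and fix $\bom$ and $\bn$. There exists a non-zero $R \in \BC[z]$ such that every $X \in \CT_{\pm \bn}$ with $X \equiv_R 0$ annihilates $M_{\bom}$.

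\end{proposition}

\begin{proof} Write $\CT = \CT_{\pm \bn}$. For any ideal $J \subset \CP_{\bn}$ of finite codimension, there exists $R \neq 0$ such that
\begin{equation}
\label{eqn:ar}
X \in \CT, \ X \equiv_R 0 \quad \Rightarrow \quad X \in J\CT.
\end{equation}
Indeed, the Artin-Rees lemma gives an $N$ with $\CT \cap J^N\Pi^{-1}\BC[z_{ia}] \subseteq J\CT$. The ideal $J^N\BC[z_{ia}]$ has finite codimension, so it contains some $\langle R \rangle$.

It thus suffices to find $J$ of finite codimension such that $J\CT$ annihilates $M_{\bom}$. We do so by induction on $|\bn| \geq 1$, for all $\bom$ at once. If $\bn = \bs^i$, the annihilator of $M_{\bom}$ in $\CT$ has finite codimension. It is stable under multiplication by $z$, as in Lemma \ref{lem:rational}, which settles this case.

Let $|\bn| \geq 2$, and let $\CT^{\mathrm{dec}} \subseteq \CT$ be the span of all products of two elements of $\CT^\pm$ of non-zero horizontal degree. By \eqref{eqn:linear}, it is a $\CP_{\bn}$-submodule. For each $\bo < \bm < \bn$, the induction hypothesis provides ideals $J' \subset \CP_{\bm}$ and $J'' \subset \CP_{\bn-\bm}$ for the weights $\bom$ and $\bom \pm \bm$, respectively. Let $J_1$ be the intersection over $\bm$ of the kernels of
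$$
\CP_{\bn} \rightarrow \CP_{\bm}/J' \otimes \CP_{\bn-\bm}/J''.
$$
It has finite codimension, and $J_1\CT^{\mathrm{dec}}$ annihilates $M_{\bom}$ by \eqref{eqn:linear}.

We claim that $\CT/\CT^{\mathrm{dec}}$ is supported at the origin. Let $\fm \subset \CP_{\bn}$ be the maximal ideal of a point $\bx \neq 0$, and take $R$ as in \eqref{eqn:ar} for $J = \fm$. Apply \eqref{eqn:approx} to any $X \in \CT$. For sharp $\eps$:

\begin{itemize}[leftmargin=*]

\item the terms of type $\bo < \bm < \bn$ lie in $\CT^{\mathrm{dec}}$;

\item the term of type $\bo$ is $X^{1-\eps}$, which lies in $\CT^{\mathrm{dec}}$ by Lemma \ref{lem:slope}(c);

\item the terms of type $\bn$ lie in $\fm\CT$, since $\eps$ vanishes at a non-zero coordinate of $\bx$.

\end{itemize}

\noindent So $\CT = \CT^{\mathrm{dec}} + \fm\CT$, and the claim follows from Nakayama's lemma. The annihilator $J_0$ of the finitely generated module $\CT/\CT^{\mathrm{dec}}$ therefore has finite codimension, and we may take $J = J_1J_0$. \end{proof}

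\subsection{Splitting the operators}
\label{sub:split}

Fix $M \in \CO$. We define operators on each $M_{\bom}$ by
\begin{equation}
\label{eqn:split}
X^{\circ} = X^{\eps} \quad (X \in \CT^\pm), \qquad X^{\bullet} = X^{1-\eps} \quad (X \in \CS^\pm), \qquad \text{for sharp } \eps.
\end{equation}
To see that these make sense, let $R = z^sQ$ be as in Proposition \ref{prop:finite}, with $Q(0) \neq 0$. The action of $X^{\eps}$ on $M_{\bom}$ only depends on $\eps$ modulo $R$, so the same $\eps$ works for all $X \in \CT_{\pm \bn}$. For $X^{\bullet}$, choose $k$ such that $Y = X^{z^k} \in \CT^\pm$. Then $X^{1-\eps} = Y^{(1-\eps)/z^k}$, and $(1-\eps)/z^k$ modulo $R$ is the same for all sharp $\eps$.

The following properties are immediate from \eqref{eqn:split} and Proposition \ref{prop:finite}.

\begin{itemize}[leftmargin=*]

\item The maps $X \mapsto X^{\circ}$ and $X \mapsto X^{\bullet}$ are algebra homomorphisms.

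\item If $X \in \CT_{\pm \bn}$ has large enough vertical degree, then $X^{\circ}$ annihilates $M_{\bom}$.

\item Let $B$, $B^{\circ}$, $B^{\bullet}$ be the finite-dimensional quotients of $\CP_{\bn}$ by its intersections with $\langle R \rangle$, $\langle z^s \rangle$, $\langle Q \rangle$. The actions of $X$, $X^{\circ}$, $X^{\bullet}$ on $M_{\bom}$ only depend on the image of $X$ in $B \otimes_{\CP_{\bn}} \CT_{\pm \bn}$, $B^{\circ} \otimes_{\CP_{\bn}} \CT_{\pm \bn}$, $B^{\bullet} \otimes_{\CP_{\bn}} \CS_{\pm \bn}$, respectively.

\end{itemize}

\noindent By \eqref{eqn:approx}, the original action is recovered as
\begin{equation}
\label{eqn:recover}
X = \sum (X'')^{\bullet} (X')^{\circ}, \qquad \forall X \in \CT^\pm.
\end{equation}

Let us turn to the Cartan currents. We have $(q_i-q_i^{-1})[e_{i,d},f_{i,1}] = \ph^+_{i,d+1}$ for $d \geq 0$. By Proposition \ref{prop:finite}, the $\ph^+_{i,d}$ thus satisfy a linear recurrence on $M_{\bom}$. So $\ph_i^+(z)$ acts there as a rational function, and all $\ell$-weights of $M$ are rational. By \eqref{eqn:cartan}, the action map
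\begin{equation}
\label{eqn:intertwine}
(B \otimes_{\CP_{\bn}} \CT_{\pm \bn}) \otimes M_{\bom} \rightarrow M_{\bom \pm \bn} \quad \text{intertwines} \quad G_j(y)^{\pm 1} \otimes \ph_j^+(y) \ \text{ and } \ \ph_j^+(y).
\end{equation}
The same holds for the maps given by $X^{\circ}$ and $X^{\bullet}$, over $B^{\circ}$ and $B^{\bullet}$. The eigenvalues of $G_j(y)$ are obtained by evaluating the $z_{ia}$ at complex numbers. They are all regular and non-zero at $y=0$, since a variable evaluated at $0$ contributes a constant. Hence $\CA^{\geq}$ preserves the order of $\ell$-weights, and
\begin{equation}
\label{eqn:blocks}
M = \bigoplus_{\br \in \zz} M^{\br}, \qquad M^{\br} = \bigoplus_{\ord \bpsi = \br} M_{\bpsi} \in \CO_{\br}.
\end{equation}

\begin{lemma}
\label{lem:factor}

Let $C$ be a finite-dimensional commutative $\BC$-algebra with nilradical $\fn$. Suppose that the image of $\theta \in C \otimes \BC(z)$ under every character of $C$ has a pole of order exactly $r \in \BZ$ at $0$. Then there is a unique factorization $\theta = \nu\xi$ such that $\nu \in 1+z^{-1}\fn[z^{-1}]$ and $z^r\xi$ is regular and invertible at $0$.

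\end{lemma}

\begin{proof} In $C((z))$, we may write $z^r\theta = \theta_0\exp(\lambda)$ with $\theta_0 \in C[[z]]^\times$ and $\lambda \in \fn((z))$. Take $\nu$ to be the exponential of the polar part of $\lambda$. Uniqueness holds because the groups $1+z^{-1}\fn[z^{-1}]$ and $C[[z]]^\times$ intersect trivially. \end{proof}

Now let $M \in \CO_{\br}$. Applying Lemma \ref{lem:factor} to the image of $\CC^+$ in each $\End(M_{\bom})$, we get
\begin{equation}
\label{eqn:nu}
\ph_i^+(z) = \nu_i(z)\xi_i(z) \quad \text{on } M.
\end{equation}
Let $\xi_i^+(z)$ be the expansion of $\xi_i(z)$ at $\infty$, and let $\xi_i^-(z)$ be the expansion of $z^{r_i}\xi_i(z)$ at $0$. The next result justifies the notation.

\begin{proposition}
\label{prop:dictionary}

If $M \in \CO(\DD^{\br})$, then $\Delta^*M \in \CO_{\br}$. The operators $\nu_i(z)$ and $\xi^\pm_i(z)$ attached to $\Delta^*M$ are given by the series of $\DD^{\br}$ with the same names, and
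\begin{equation}
\label{eqn:dictionary}
E^{\circ} = \overline{E}, \qquad E^{\bullet} = \sum_m \nu_{[m]} \iota(mE), \qquad F^{\circ} = \sum_m \overline{mF} \, \xi^-_{[m]}, \qquad F^{\bullet} = \iota(F).
\end{equation}

\end{proposition}

\begin{proof} Fix a weight space. By \eqref{eqn:nilpotent}, the series $\nu_i(z)$ of $\DD^{\br}$ acts on it as a unipotent polynomial in $z^{-1}$. By Lemma \ref{lem:rational}, the series $\xi_i^+(z)$ and $z^{-r_i}\xi_i^-(z)$ expand the same rational function, and $\xi_i^-(0)$ is invertible. So $\Delta^*M \in \CO_{\br}$, and $\Delta(\ph_i^+) = \nu_i\xi_i^+$ is the factorization of Lemma \ref{lem:factor}.

The element $\Delta(X^h)$ is obtained from \eqref{eqn:delta} by replacing $X',X''$ with $(X')^h,(X'')^h$. Let $\eps$ be sharp. For $h = \eps$, the terms with $\hdeg X'' \neq \bo$ act by zero, by Lemma \ref{lem:rational}. In what remains we may replace $X^{\eps}$ by $X$, as their difference only has components of large degree. For $h = 1-\eps$, the terms with $\hdeg X' \neq \bo$ only have components of large degree, so they act by zero. In what remains we may replace $X^{1-\eps}$ by $X$, by Lemma \ref{lem:rational}. This yields \eqref{eqn:dictionary}. \end{proof}

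Inverting the series $\nu_i$ and $\xi_i^-$, we see that \eqref{eqn:dictionary} is equivalent to
\begin{equation}
\label{eqn:inverse}
\begin{aligned}
\overline{E} &= E^{\circ}, &\qquad \iota(E) &= \sum_m (1/\nu)_{[m]} (mE)^{\bullet}, \\
\overline{F} &= \sum_m (mF)^{\circ} (1/\xi^-)_{[m]}, &\qquad \iota(F) &= F^{\bullet}.
\end{aligned}
\end{equation}

\subsection{Commutation relations}

The right sides of \eqref{eqn:inverse} make sense on any $M \in \CO_{\br}$, as the sums are finite on each weight space. To show that they define an action of $\DD^{\br}$, we need the relations below. In \eqref{eqn:r1}, $G_j(y)$ is expanded as in \eqref{eqn:cartan}. Elsewhere it is expanded near $y = \infty$.

\begin{lemma}
\label{lem:relations}

The following hold on any $M \in \CO_{\br}$, where $\hdeg X = \pm \bn$:
\begin{gather}
\nu_j(y)X^{\bullet} = X^{\bullet}\nu_j(y), \qquad \xi_j^{\pm'}(y)X^{\bullet} = (G_j(y)^{\pm 1}X)^{\bullet} \xi_j^{\pm'}(y), \label{eqn:r1} \\
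\xi_j^{\pm'}(y)X^{\circ} = q^{\pm (\bn,\bs^j)}X^{\circ}\xi_j^{\pm'}(y), \quad \nu_j(y)X^{\circ} = q^{\mp (\bn,\bs^j)}(G_j(y)^{\pm 1}X)^{\circ}\nu_j(y), \label{eqn:r2} \\
e_j^{\bullet}(y)E^{\circ} = (G_j(y)E)^{\circ}e_j^{\bullet}(y), \qquad f_j^{\bullet}(y)F^{\circ} = (G_j(y)^{-1}F)^{\circ}f_j^{\bullet}(y), \label{eqn:r3} \\
[E^{\circ},f_j^{\bullet}(y)] = [e_j^{\bullet}(y),F^{\circ}] = 0, \label{eqn:r4} \\
[e_i^{\bullet}(x),f_j^{\bullet}(y)] = \frac {\delta_{ij}\delta(x/y)}{q_i-q_i^{-1}} \, \nu_i(x) \Big(\xi_i^+(x) - x^{-r_i}\xi_i^-(x) \Big). \label{eqn:r5}
\end{gather}

\end{lemma}

\begin{proof} Consider the versions of \eqref{eqn:intertwine} over $B^{\bullet}$ and $B^{\circ}$. Apply Lemma \ref{lem:factor} to the algebra generated by the coefficients of the intertwined series, acting on the direct sum of the source and target. It shows that these maps also intertwine the factors $\nu$ and $\xi$ separately. Over $B^{\bullet}$ the product of the variables is invertible, so $G_j(y)$ is regular and invertible at $0$. By uniqueness, it contributes only to $\xi$, which gives \eqref{eqn:r1}. Over $B^{\circ}$, the function $q^{-(\bn,\bs^j)}G_j(y)$ is a unipotent polynomial in $y^{-1}$. It contributes only to $\nu$, which gives \eqref{eqn:r2}.

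Relation \eqref{eqn:r3} follows from \eqref{eqn:exchange} and Proposition \ref{prop:finite}.

For $h \in z\BC[z]$, let $e_j[h] \in \CT_{\bs^j}$ and $f_j[h] \in \CT_{-\bs^j}$ be the corresponding elements. For $X \in \CT^\pm$, let $\partial_jX(y)$ be the series \eqref{eqn:expansion} in which $z''$ is a single variable $y$ of color $j$ (or $0$, if $X$ has no such variable). Writing $\ct$ for the constant term in $y$, relation \eqref{eqn:fe} in $\CA^{\geq} = \CA^{\bo}$ gives
$$
[E,f_j[h]] = \frac {\ct \left( h(y)\ph_j^+(y)\partial_jE(y) \right)}{q_j-q_j^{-1}}, \qquad [e_j[h],F] = \frac {\ct \left( h(y)\ph_j^+(y)\partial_jF(y) \right)}{q_j-q_j^{-1}}.
$$
Replace $X = E$ or $F$ by $X^{\eps}$, and take $h = z^d(1-\eps)$. On a given weight space and for sharp $\eps$, the argument of $\ct$ acts as
$$
y^d (1-\eps(y))\eps(y) \cdot \ph_j^+(y) (\partial_jX(y))^{\circ}.
$$
Here $\ph_j^+(y)$ is a rational function and $(\partial_jX(y))^{\circ}$ is a Laurent polynomial, and neither depends on $\eps$. For sharp $\eps$, the whole expression is therefore a polynomial without constant term. This proves \eqref{eqn:r4}.

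Finally, $(q_i-q_i^{-1})[e_{i,d}^{1-\eps},f_{j,d'}^{1-\eps}]$ acts as $\delta_{ij}$ times the sum of the residues in $\BC$ of
$$
y^{d+d'-1}(1-\eps(y))^2\ph_i^+(y) \, dy.
$$
For sharp $\eps$, this is the sum of the residues in $\BC^*$ of $y^{d+d'-1}\ph_i^+(y)dy$. The latter is the coefficient of $y^{-d-d'}$ in the difference between the expansions of \eqref{eqn:nu} at $\infty$ and at $0$, which proves \eqref{eqn:r5}. \end{proof}

\subsection{The equivalence}

Lemma \ref{lem:relations} says nothing about the commutator of $E^{\circ}$ and $F^{\circ}$. We will not compute it, but deduce it from the fact that $\Delta$ is a homomorphism.

\begin{proof}[Proof of Theorem \ref{thm:main}] The decomposition of $M$ is \eqref{eqn:blocks}.

By Proposition \ref{prop:dictionary} and \eqref{eqn:inverse}, an object of $\CO(\DD^{\br})$ is determined by its pull-back. Moreover, on any weight space, each generator of $\DD^{\br}$ acts as some element of $\CA^{\geq}$. Applying this to $M \oplus M'$ shows that every $\CA^{\geq}$-linear map $M \rightarrow M'$ is $\DD^{\br}$-linear. Thus $\Delta^*$ is fully faithful and injective on objects.

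It remains to show that any $M \in \CO_{\br}$ is a pull-back. Define operators $\Theta(x)$ on $M$ for the generators $x$ of $\DD^{\br}$, by $\Theta(\iota(\kappa_{\ba})) = \kappa_{\ba}$ and by formulas \eqref{eqn:nu} and \eqref{eqn:inverse}. They satisfy \eqref{eqn:nilpotent} and \eqref{eqn:dictionary}.

\medskip

\emph{Step 1: $\Theta$ defines actions of $\iota(U^{\br})$, $\CN^{\geq}$ and $\CN^{\leq}$.} The map $X \mapsto X^{\bullet}$ is multiplicative, and its image commutes with the $\nu_i$. By \eqref{eqn:linear}, $\Theta \circ \iota$ is multiplicative on $\CS^\pm$. Relations \eqref{eqn:cartan} follow from \eqref{eqn:r1}. Relation \eqref{eqn:ef} follows from \eqref{eqn:r5}, since
$$
\Theta(\iota(e_j(y))) = \nu_j(y)^{-1}e_j^{\bullet}(y), \qquad \Theta(\iota(f_j(y))) = f_j^{\bullet}(y).
$$
The map $X \mapsto X^{\circ}$ is also multiplicative. Together with the first part of \eqref{eqn:r2}, this shows that $\Theta$ respects the products
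$$
\overline{E_1} \ \overline{E_2} = \overline{E_1 * E_2}, \qquad \overline{F_1} \ \overline{F_2} = q^{(\hdeg F_1,\hdeg F_2)} \, \overline{F_1 * F_2}.
$$
The second part of \eqref{eqn:r2} gives the relation between $\nu_j(y)$ and $\overline{X}$.

\medskip

\emph{Step 2: $\Theta$ respects \eqref{eqn:cross} for $x \in \CN^{\geq}$ and $x \in \CN^{\leq}$.} It suffices to treat generators. The case $u = \kappa_{\ba}$ is clear, the case $u = \ph^\pm_{j,d}$ follows from \eqref{eqn:r2}, and the case $x = \nu_{j,d}$ from \eqref{eqn:r1}. For $E \in \CT_{\bn}$, the operator $E^{\circ}$ commutes with $f_j^{\bullet}(y)$ by \eqref{eqn:r4}, while \eqref{eqn:r3} and \eqref{eqn:r2} give
$$
\nu_j(y)^{-1}e_j^{\bullet}(y)E^{\circ} = \nu_j(y)^{-1}(G_j(y)E)^{\circ}e_j^{\bullet}(y) = q^{(\bn,\bs^j)}E^{\circ}\nu_j(y)^{-1}e_j^{\bullet}(y).
$$
For $F \in \CT_{-\bn}$, let $\Xi = \prod_{i,a} \xi_i^-(z_{ia})^{-1}$ be the series that occurs in $\Theta(\overline{F})$. By \eqref{eqn:r1},
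$$
e_j^{\bullet}(y) \, \Xi = G_j(y)^{-1} \Xi \, e_j^{\bullet}(y), \qquad f_j^{\bullet}(y) \, \Xi = G_j(y) \, \Xi \, f_j^{\bullet}(y)
$$
as power series in the $z_{ia}$. Moving $f_j^{\bullet}(y)$ to the right through $\Theta(\overline{F})$ thus multiplies $F$ by $G_j(y)^{-1}$, from \eqref{eqn:r3}, and by $G_j(y)$, from $\Xi$. So these operators commute. Moving $e_j^{\bullet}(y)$ through $\Theta(\overline{F})$ multiplies $F$ by $G_j(y)^{-1}$, in view of \eqref{eqn:r4}. Moving $\nu_j(y)^{-1}$ through it multiplies $F$ by $q^{-(\bn,\bs^j)}G_j(y)$, by \eqref{eqn:r2}. The total factor is $q^{-(\bn,\bs^j)}$, as required.

\medskip

\emph{Step 3: $\Theta \circ \Delta$ is the given action.} Extend $\Theta$ to a linear map on $\DD^{\br}$ by
$$
\Theta \left(\overline{E}P\overline{F}\iota(u) \right) = \Theta(\overline{E})\Theta(P)\Theta(\overline{F})\Theta(\iota(u)), \qquad P \in \BC[\nu].
$$
By \eqref{eqn:nilpotent}, it extends termwise to $\widehat{\DD}^{\br}$. Steps 1 and 2 imply that
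\begin{equation}
\label{eqn:bimodule}
\Theta(axb) = \Theta(a)\Theta(x)\Theta(b), \qquad \forall a \in \CN^{\geq}\iota(U^{\br}), \ x \in \DD^{\br}, \ b \in \CN^{\leq}\iota(U^{\br}),
\end{equation}
and likewise for series of such elements. By \eqref{eqn:delta}, \eqref{eqn:dictionary} and \eqref{eqn:recover},
$$
\Theta(\Delta(X)) = \sum (X'')^{\bullet}(X')^{\circ} = X, \qquad \forall X \in \CT^\pm.
$$
By \eqref{eqn:nu}, we also have $\Theta(\Delta(a)) = a$ for $a \in \CC^+$. Since $\CA^{\geq} = \CT^+\CC^+\CT^-$, formula \eqref{eqn:bimodule} shows that $\Theta(\Delta(a)) = a$ on $M$ for all $a \in \CA^{\geq}$.

\medskip

\emph{Step 4: $\Theta$ is multiplicative.} Put $\beta(x,y) = \Theta(xy) - \Theta(x)\Theta(y)$. By \eqref{eqn:bimodule}, it suffices to prove that
\begin{equation}
\label{eqn:goal}
\beta(\overline{F},\overline{E}) = 0 \quad \text{on } M_{\bom}
\end{equation}
for homogeneous $E \in \CT_{\bn}$ and $F \in \CT_{-\bn'}$. Fix $\bom$, $\bn$ and $\bn'$. By \eqref{eqn:nilpotent}, both terms of \eqref{eqn:goal} vanish when $\vdeg E + \vdeg F$ is large, and we argue by descending induction on this number.

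Since $\Delta$ is a homomorphism, Step 3 gives $\beta(\Delta(F^{\eps}),\Delta(E^{\eps})) = 0$. Expand this by \eqref{eqn:delta}, noting that Steps 1 and 2 imply
$$
\beta \big(x\iota(u),y\iota(v) \big) = q^{(c(u),\hdeg y)} \beta(x,y) \Theta(\iota(uv)), \qquad x,y \in \CN^{\br}, \ u,v \in U^{\br}.
$$
Lemma \ref{lem:rational} applies to the $U^{\br}$-module $M$ of Step 1. For sharp $\eps$, it shows that all terms in which $E''$ or $F''$ has non-zero horizontal degree vanish on $M_{\bom}$. We are left with
$$
\sum_m \beta \left(\overline{mF^{\eps}},\overline{E^{\eps}} \right) \xi^-_{[m]} = 0 \quad \text{on } M_{\bom}.
$$
Only polynomial $m$ occur, $\eps(0)=1$, and the operators $\xi^-_{[m]}$ preserve $M_{\bom}$. So the left side is $\beta(\overline{F},\overline{E}) \prod_i \xi_i^-(0)^{n'_i}$ plus terms that vanish by the induction hypothesis. As the $\xi_i^-(0)$ are invertible, \eqref{eqn:goal} follows.

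Hence $\Theta$ makes $M$ into an object of $\CO(\DD^{\br})$, whose pull-back is the given Borel module by Step 3. \end{proof}

\subsection{Simple modules}

We can now read off the properties of $\CF$.

\begin{proof}[Proof of Theorem \ref{thm:functor}] Exactness is clear. By Theorem \ref{thm:main}, submodules and morphisms may be computed over $\DD^{\br}$. By Lemma \ref{lem:lr} and the Jacobson density theorem, the $\CN^{\br}$-submodules of $L^{\br} \otimes V$ are the $L^{\br} \otimes V'$ for subspaces $V' \subseteq V$. Similarly, the $\CN^{\br}$-linear maps $L^{\br} \otimes V_1 \rightarrow L^{\br} \otimes V_2$ are the $1 \otimes \alpha$ for linear maps $\alpha$. Since $\iota(u)$ acts on $\vac \otimes V$ as $1 \otimes u$, these are compatible with $\DD^{\br}$ if and only if $V'$ is a $U^{\br}$-submodule and $\alpha$ is $U^{\br}$-linear. This proves full faithfulness and the statement on submodules.

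Up to the commuting unipotent factor $\nu_i(z)$, the current $\ph_i^+(z)$ acts on $L^{\br}_{-\bn} \otimes V$ as $q^{-(\bn,\bs^i)} \otimes \ph_i^+(z)$. This gives the formula for $\chi_q(\CF(V))$. Finally, $\CF(L^{\sh}(\bpsi))$ is simple, and its top weight space is spanned by the vector $\vac \otimes \vac$ of $\ell$-weight $\bpsi$. This proves \eqref{eqn:simple}. \end{proof}

\begin{corollary}
\label{cor:restriction}

Restricting each summand $M^{\br}$ from $\DD^{\br}$ to $\iota(U^{\br})$ defines an exact and faithful functor $\CR : \CO \rightarrow \CO^{\sh}$, which preserves underlying vector spaces and $q$-characters. It takes simple modules to semisimple ones:
$$
\CR(L(\bpsi)) \cong \bigoplus_{\bn \in \nn} L^{\sh}(q^{-\bn}\bpsi)^{\oplus \dim L^{\br}_{-\bn}}, \qquad \br = \ord \bpsi.
$$

\end{corollary}

\begin{proof} The $q$-character is preserved because the factor $\nu_i$ in \eqref{eqn:nu} is unipotent. For the last formula, use \eqref{eqn:simple}. The action of $U^{\br}$ on $L^{\br}_{-\bn} \otimes L^{\sh}(\bpsi)$ is the action on the second factor, twisted by the automorphism $u \mapsto q^{-(c(u),\bn)}u$. \end{proof}

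\begin{remark}
\label{rem:hn}

The space $L^{\neq 0}(\bpsi)$ of \cite{HN} is the quotient of $\CT^-$ by those $F \in \CT_{-\bn}$ such that $E^{z^N}F\vac = 0$ in $L(\bpsi)$, for all $E \in \CT_{\bn}$ and $N \gg 0$. (The condition is stated there in terms of the pairing, by means of \eqref{eqn:double}.) By \eqref{eqn:simple} and \eqref{eqn:delta},
$$
E^{z^N}F \big(\vac \otimes \vac \big) = \vac \otimes E^{z^N}F\vac \qquad \text{for } N \gg 0.
$$
By Lemma \ref{lem:rational}, on a given weight space of $L^{\sh}(\bpsi)$, any element of $\CS_{\bn}$ acts as some $E^{z^N}$, and any element of $\CS^-$ acts as an element of $\CT^-$. So $F \mapsto F\vac$ induces an isomorphism $L^{\neq 0}(\bpsi) \cong L^{\sh}(\bpsi)$. It is $\CP_{\bn}$-linear in horizontal degree $-\bn$, so it respects the decompositions by support. This is \cite[Theorem 1.1]{HN}.

\end{remark}

\begin{example}
\label{ex:miss}

For $\fg = \mathfrak{sl}_2$, consider a two-dimensional module in $\CO_{\bo}$ on which $e_0 \neq 0$ and all elements of positive degree act by zero. Then $e_0^{\circ} = e_0 \neq 0$. On the other hand, $e_0^{\circ} = 0$ on $\CF(V)$ for all $V \in \CO^{\sh}_{\bo}$. So the algebra $\CN^{\br}$ is needed in Theorem \ref{thm:main} even when $L^{\br} = \BC$.

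\end{example}

\bigskip

\section{Tensor products}
\label{sec:tensor}

We assume \eqref{eqn:det} throughout this Section, and prove Theorem \ref{thm:monoidal}. The product $V \odot V'$ will be the top part of $\CF(V) \otimes \CF(V')$, in a sense that we now make precise.

\subsection{Coproducts}

Let $\Delta'$ be the coproduct on $\UU$ constructed in \cite{NNew}, which is the Drinfeld-Jimbo coproduct in finite type. It preserves $\CA^{\geq}$. We use the following facts from \cite{NNew}, see also \cite[Subsection 4.2]{HN}. In finite type, the first is classical and the second is due to Damiani \cite{Da}.

\medskip

\begin{enumerate}[leftmargin=*, label=(T\arabic*)]

\item $\Delta'$ makes $\CO$ into a monoidal category, whose product is the usual tensor product on the underlying weight-graded vector spaces.

\medskip

\item Each coefficient of $\Delta'(\ph_i^+(z)) - \ph_i^+(z) \otimes \ph_i^+(z)$ is a sum of tensors of horizontal degree $(-\bn,\bn)$ with $\bn \in \nn \backslash \bo$, finitely many for each $\bn$.

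\end{enumerate}

\medskip

\noindent By (T2), the currents $\ph_i^+(z)$ are block triangular on tensor products, so $\chi_q$ is multiplicative.

\subsection{Classes of $\ell$-weights}

Let $\Gamma$ be the group of rational $\ell$-weights modulo the subgroup generated by the $A_{i,x}$, for $i \in I$ and $x \in \BC^*$. We call the image of an $\ell$-weight in $\Gamma$ its \emph{class}. The class determines the order.

\begin{lemma}
\label{lem:class}

If $\bn \in \zz$ and $q^{\bn}$ has trivial class, then $\bn = \bo$.

\end{lemma}

\begin{proof} Suppose that $q^{\bn} = \prod_{i,x} A_{i,x}^{k_{i,x}}$. Taking the coefficient of $z^{-d}$ in the logarithm of the $j$-th component gives
$$
\sum_{i \in I} (q^{dd_{ij}} - q^{-dd_{ij}}) \sum_x k_{i,x}x^d = 0, \qquad \forall j \in I, \ d \geq 1.
$$
The numbers $q^d$ are distinct, so \eqref{eqn:det} implies that $\sum_x k_{i,x}x^d = 0$ for all $i$ and all $d \gg 0$. By the Vandermonde determinant, all $k_{i,x}$ vanish. Comparing weights gives $\bn = \bo$. \end{proof}

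For an admissible module $M$ and $\gamma \in \Gamma$, let $M[\gamma]$ be the sum of the $M_{\bpsi}$ with $\bpsi$ of class $\gamma$. Suppose that $M \in \CO_{\br}$, and view it as a $\DD^{\br}$-module. By \eqref{eqn:intertwine} over $B^{\bullet}$, the operators $X^{\bullet}$ only change $\ell$-weights by products of the $A_{i,x}^{\pm 1}$. So $M[\gamma]$ is stable under $\iota(U^{\br})$. By \eqref{eqn:cross},
\begin{equation}
\label{eqn:move}
x \cdot M[\gamma] \subseteq M[\gamma q^{\hdeg x}], \qquad \forall x \in \CN^{\br}.
\end{equation}
Applying the former statement to $\vac \otimes V \subseteq \CF(V)$, we see that every $V \in \CO^{\sh}$ is the direct sum of its submodules $V[\gamma]$.

\begin{definition}

Let $\CG_{\gamma} \subset \CO$ be the full subcategory of modules $M$ such that the classes of all $\ell$-weights lie in $\{\gamma q^{-\bn}\}_{\bn \in \nn}$, and $\nu_i(z) = 1$ on $M[\gamma]$ for all $i$.

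\end{definition}

If $\gamma$ has order $\br$, the last condition says that $z^{r_i}\ph_i^+(z)$ is regular at $0$ on each weight space of $M[\gamma]$. If $V = V[\gamma] \in \CO^{\sh}$, then Lemma \ref{lem:class} shows that
\begin{equation}
\label{eqn:top}
\CF(V)[\gamma] = \vac \otimes V \cong V \qquad \text{and} \qquad \CF(V) \in \CG_{\gamma}.
\end{equation}

\begin{lemma}
\label{lem:zigzag}

For $M \in \CG_{\gamma}$, let $M^{\flat}$ be the submodule generated by $M[\gamma]$. There is a natural homomorphism $M^{\flat} \rightarrow \CF(M[\gamma])$ that sends each $v \in M[\gamma]$ to $\vac \otimes v$.

\end{lemma}

\begin{proof} By \eqref{eqn:move} and Lemma \ref{lem:class}, $\CN^{\geq}$ acts trivially on $M[\gamma]$. We thus have a surjection of $\DD^{\br}$-modules
$$
W^{\br} \otimes M[\gamma] \rightarrow M^{\flat}, \qquad x\vac \otimes v \mapsto xv \quad (x \in \CN^{\br}).
$$
It sends $W^{\br}_{-\bn} \otimes M[\gamma]$ into $M[\gamma q^{-\bn}]$. These classes are distinct, so the kernel lies in $\bigoplus_{\bn \neq \bo} W^{\br}_{-\bn} \otimes M[\gamma]$. The image of the kernel in $L^{\br} \otimes M[\gamma]$ is then a submodule that meets $\vac \otimes M[\gamma]$ trivially. It vanishes by Theorem \ref{thm:functor}, so the projection to $L^{\br} \otimes M[\gamma]$ factors through $M^{\flat}$. \end{proof}

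\subsection{The monoidal structure}

We need one more fact, whose proof we postpone until after that of the Theorem.

\begin{lemma}
\label{lem:tensor}

If $M \in \CG_{\gamma}$ and $M' \in \CG_{\gamma'}$, then $M \otimes M' \in \CG_{\gamma\gamma'}$ and
\begin{equation}
\label{eqn:top product}
\chi_q \big((M \otimes M')[\gamma\gamma'] \big) = \chi_q(M[\gamma]) \cdot \chi_q(M'[\gamma']).
\end{equation}

\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:monoidal}] Let $\CG$ be the category of modules $M \in \CO$ equipped with a decomposition $M = \bigoplus_{\gamma} M^{(\gamma)}$ into submodules $M^{(\gamma)} \in \CG_{\gamma}$, with morphisms that respect the decompositions. By (T1) and Lemma \ref{lem:tensor}, $\CG$ is monoidal for the $\Gamma$-graded tensor product. Consider the functors
$$
T : \CG \rightarrow \CO^{\sh}, \quad M \mapsto \bigoplus_{\gamma} M^{(\gamma)}[\gamma], \qquad \qquad \CF : \CO^{\sh} \rightarrow \CG, \quad V \mapsto \bigoplus_{\gamma} \CF(V[\gamma]).
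$$
The last sum is admissible, since only finitely many $\gamma$ contribute to any weight. Let $\Sigma$ be the class of morphisms that $T$ takes to isomorphisms. We have $T\CF \cong \mathrm{Id}$ by \eqref{eqn:top}, and Lemma \ref{lem:zigzag} gives natural morphisms
$$
M \leftarrow \bigoplus_{\gamma} (M^{(\gamma)})^{\flat} \rightarrow \CF T(M),
$$
both of which lie in $\Sigma$. Therefore $T$ and $\CF$ induce mutually inverse equivalences between the localization $\CG[\Sigma^{-1}]$ and $\CO^{\sh}$.

The category $\CG$ is closed under kernels and cokernels, and $T$ is exact. So a morphism lies in $\Sigma$ if and only if $T$ kills its kernel and cokernel. By \eqref{eqn:top product}, the objects killed by $T$ are stable under tensoring with any object, on either side. Since $\otimes$ is exact, $\Sigma$ is closed under tensor products. Hence the tensor product and its associativity and unit constraints descend to $\CG[\Sigma^{-1}]$, where they still satisfy the pentagon and triangle axioms (this is the monoidal localization of \cite{Day}). We obtain a monoidal structure on $\CO^{\sh}$ with
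$$
V \odot V' = T \big(\CF(V) \otimes \CF(V') \big).
$$
It is exact in each argument, as a composition of exact functors. It adds shifts, and it multiplies $q$-characters by \eqref{eqn:top} and \eqref{eqn:top product}. On $\UU$-modules, $\CF$ is the restriction to $\CA^{\geq}$, so $V \odot V' = T\CF(V \otimes V') \cong V \otimes V'$. \end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tensor}] The condition on classes and formula \eqref{eqn:top product} follow from Lemma \ref{lem:class} and the multiplicativity of $\chi_q$. Let $\br,\br'$ be the orders of $\gamma,\gamma'$. We must show that $z^{r_i+r_i'}\ph_i^+(z)$ is regular at $0$ on $(M \otimes M')[\gamma\gamma']$, and we do so by deforming $M$.

For $u \in \BC^*$, let $M^u$ be the twist of $M$ by the automorphism of $\CA^{\geq}$ that multiplies elements of degree $d$ by $u^d$. Fix $\bom$, and let $\ph_i(z,u)$ denote the action of $\ph_i^+(z)$ on the weight space
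$$
Y = (M^u \otimes M')_{\bom} = \bigoplus_{\ba} M_{\ba} \otimes M'_{\bom-\ba}.
$$
By (T2), its coefficients are polynomial in $u$ and block triangular, with diagonal blocks $\ph_i^+(z/u) \otimes \ph_i^+(z)$. So the joint eigenvalues are $\bpsi(z/u)\bpsi'(z)$, for finitely many pairs $(\bpsi,\bpsi')$ of $\ell$-weights of $M$ and $M'$.

Call a pair, and its eigenvalue, \emph{leading} if the two classes are $\gamma$ and $\gamma'$. At $u=1$, the leading eigenvalues are precisely those of class $\gamma\gamma'$, so they differ from all the others. For $u$ near $1$, we may therefore consider the spectral projector $\pi(u)$ onto the sum of the leading generalized eigenspaces. It is continuous in $u$, being a Riesz projector of a linear combination of coefficients of the $\ph_i(z,u)$ that separates the eigenvalues at $u=1$.

Suppose that two leading pairs $(\bpsi_1,\bpsi_1')$ and $(\bpsi_2,\bpsi_2')$ have the same eigenvalue for infinitely many $u$. Then $(\bpsi_1/\bpsi_2)(z/u)$ takes the same value for all these $u$, so $\bpsi_1/\bpsi_2$ is constant in $z$. It has trivial class, so its weight is some $\bn \in \zz$ and it equals $q^{\bn}$. By Lemma \ref{lem:class}, we have $\bn = \bo$. Hence, for all but finitely many $u$ near $1$, each leading eigenvalue occurs in a single diagonal block. Taking generalized eigenspaces is exact, so for such $u$ there is an isomorphism
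$$
\pi(u)Y \cong \big(M[\gamma] \otimes M'[\gamma'] \big)_{\bom}
$$
which takes each $\ph_i(z,u)$ to $\ph_i^+(z/u) \otimes \ph_i^+(z)$.

By assumption, there is a polynomial $Q$ with $Q(0) \neq 0$ such that $Q(z)z^{r_i}\ph_i^+(z)$ and $Q(z)z^{r'_i}\ph_i^+(z)$ are polynomials on the finitely many relevant weight spaces of $M[\gamma]$ and $M'[\gamma']$, respectively. For $u$ as above, the Laurent series in $z^{-1}$
$$
Q(z/u)Q(z) \, z^{r_i+r_i'} \, \ph_i(z,u) \, \pi(u)
$$
thus contains no negative powers of $z$. Its coefficients are continuous in $u$, so the same is true at $u=1$. This is the required regularity. \end{proof}

\end{document}
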